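\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\def\lra{\longrightarrow}
\def\map#1{\,{\buildrel #1 \over \lra}\,}
\def\cF{\mathcal F}
\def\cG{\mathcal G}
\def\cP{\mathcal P}
\def\cR{\mathcal R}
\def\cU{\mathcal U}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\cone}{\operatorname{cone}}
\newcommand{\holim}{\operatorname*{holim}}
\newcommand{\colim}{\operatorname*{colim}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{substuff}{Remark}[equation]
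\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{ex}[equation]{Example}
\theoremstyle{remark}
\newtheorem{subrem}[substuff]{Remark}

\begin{document}
\title{The higher $K$--groups of a matroid}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

The $K'$-theory of monoid schemes was introduced by Haesemeyer and Weibel
in \cite{HW}. In \cite{HW2} they show that it is a wedge of spheres for a
smooth proper toric monoid scheme. They also define the $K$-theory $K(M)$
of a matroid $M$ as the $K'$-theory of the (usually non-proper) monoid
scheme of its Bergman fan, and compute examples. The group $K_0(M)$ is
well understood: it is isomorphic to the Chow ring \cite{LLPP}, and so it
is free on the monomials of Feichtner and Yuzvinsky \cite{FY}. As far as we
know, no higher $K$-group has been computed for a general matroid.

In this paper, we determine $K_1(M)$ for every matroid, and reduce the
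homology of the spectrum $K(M)$, in all degrees, to explicit complexes
attached to the minors of $M$. Although monoid sets involve no addition,
the higher groups turn out to contain the arithmetic of the fields over
which $M$ is represented.

Our first main result (Theorem \ref{thm:K1}) is the formula
\[
K_1(M)\cong\Bigl(K_0(M)/2\ \oplus\ \bigoplus_{G<F}T_{(M|F)/G}^{\ m(G,F)}\Bigr)\Big/\sim.
\]
Here $G$ and $F$ are flats, $m(G,F)$ is an explicit multiplicity, and $T_N$
is the \emph{Tutte group} of Dress and Wenzel \cite{DW}, the universal
group in which representations of $N$ take values. The relations identify
the universal sign $\eps\in T_N$ with a multiple of the Hopf map $\eta$.
In particular, $T_M$ is a direct summand of $K_1(M)$. Thus $\F_q^\times$
is a summand of $K_1$ of the projective plane over $\F_q$, and a binary
matroid is regular if and only if $\eta$ acts nontrivially on the class of
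a point.

This rests on our second result (Theorem \ref{thm:decomp}), which extends
the Feichtner--Yuzvinsky basis to all of $H_*(K(M);\Z)$, and hence to the
groups $K_n(M)\otimes\Q$. Our third result (Theorem \ref{thm:Milnor})
concerns the summand $H_n^{\mathrm{top}}(M)$ of top codimension. If $M$
runs over the finite configurations of vectors over any field $k$, then
\[
\colim_M H_n^{\mathrm{top}}(M)\cong
\bigoplus_{i+j=n}\bigl(K^M_*(k)/\{-1\}\bigr)_i\otimes\Lambda^jA,
\]
where $A$ is a free abelian group. So the Milnor $K$-theory of $k$, modulo
the symbol $\{-1\}$, is recovered from the $K'$-theory of monoid schemes.
We do not determine the integral groups $K_n(M)$ for $n\ge2$, except in
special cases such as Example \ref{ex:uniform}.

The closest earlier work is that of Binder \cite{Binder} on the rational
cohomology of the toric variety of the Bergman fan, which is a regrading
of $K_*(M)\otimes\Q$. He obtained vanishing ranges, the top weight part,
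and the Betti numbers for uniform matroids. Like him, we use the matroidal
flips of Adiprasito, Huh and Katz \cite{AHK}. A precursor of the link with
Tutte groups is the description of orientations by real phase structures
on the Bergman fan in \cite{RRS}.

In Section \ref{sec:K} we describe the homology of $K(M)$ by a Koszul
complex. In Section \ref{sec:prim} we define the primitive complex of a
matroid, and in Section \ref{sec:decomp} we prove the Decomposition
Theorem. Section \ref{sec:K1} computes $K_1$. Finally, Section
\ref{sec:Milnor} treats Milnor $K$-theory.

\smallskip
\noindent{\it Notation:}
Matroids are finite and loopless. For flats $G\le F$ of $M$ we write
$M[G,F]$ for the minor $(M|F)/G$, a matroid on $F\setminus G$. We write
$\bbS$ for the sphere spectrum, $S^\infty X$ for a suspension spectrum,
and $\eta$ for the generator of $\pi_1^s$. Homology has integer
coefficients.

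\section{The $K$-theory of a matroid}\label{sec:K}

Let $M$ be a matroid of rank $r\ge1$ on a set $E$. A \emph{flag} is a chain
of flats $\cF=(\emptyset=F_0<F_1<\dots<F_k=E)$. Its \emph{blocks} are the
sets $F_j\setminus F_{j-1}$, its \emph{codimension} is $k-1$, and it is
\emph{complete} if $k=r$. Let $U_\cF\subset\Z^E$ be the group of vectors
whose sum over each block is zero. It is generated by the \emph{ratios}
$a/b$ (our notation for $a-b$) with $a$ and $b$ in the same block.

The points of the monoid scheme $X_M$ of the Bergman fan are the flags, and
its stalk at $\cF$ is $(U_\cF)_+\wedge\N^{\wedge(k-1)}$. A set of flags is
open if it is closed under passing to subflags.

\begin{defn}(\cite[Def.\,0.1]{HW2})
$K(M)$ is the spectrum $K'(X_M)$.
\end{defn}

Let $\Z^\cF$ be the free abelian group on $F_1,\dots,F_k$. For any nonempty
flat $F$, let $\ell_F\in\Z^\cF$ be the smallest $F_j$ containing $F$.
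Passing to a subflag defines a homomorphism which preserves every
$\ell_F$. Let $e\in E$ act on $\Z^\cF$ as translation by $\ell_{\cl(e)}$.
This action of $\Z^E$ is transitive, with stabilizer $U_\cF$. For an open
set $\cU$ of flags, put
\[
\cR(\cU)=\holim_{\cF\in\cU}S^\infty(\Z^\cF)_+,\qquad \cR(M)=\cR(X_M).
\]

\begin{lem}\label{lem:orbits}
$K'(\cU)$ is naturally equivalent to the homotopy orbit spectrum
$\cR(\cU)_{h\Z^E}$.
\end{lem}

\begin{proof}
By localization \cite[5.3]{HW}, $K'(\cU)$ is the homotopy limit of the
$K'$-theories of the stalks. By the Fundamental Theorem
\cite[2.1.4, 4.6]{HW}, base extension from the units identifies these with
the spectra $S^\infty(BU_\cF)_+$; see also \cite[\S3]{HW2}. Now
$BU_\cF\simeq(\Z^\cF)_{h\Z^E}$, and finite homotopy limits of spectra
commute with homotopy orbits.
\end{proof}

\begin{defn}
Let $R(M)$ be the polynomial ring over $\Z$ on variables $x_F$, one for
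each nonempty flat, modulo the products $x_Fx_G$ with $F$ and $G$
incomparable. Set
\[
h_F=\sum\nolimits_{G\supseteq F}x_G,\qquad t_e=h_{\cl(e)}.
\]
For a graded $\Z[t_e:e\in E]$--module $B$, let $C(B)=B\otimes\Lambda[u_e]$
be the Koszul complex, with $du_e=t_e$. Elements of $B_p\otimes\Lambda^n$
have \emph{degree} $n$, \emph{codimension} $p$ and \emph{weight} $n+p$; the
differential preserves weight. We write $C(M)$ for $C(R(M))$, and
$H_n(M)=\bigoplus_pH_n^p(M)$ for its homology.
\end{defn}

\begin{lem}\label{lem:Koszul}
$H_n(K(M))\cong H_n(M)$. In particular, $K_0(M)\cong H_0(M)$ and
$K_n(M)\otimes\Q\cong H_n(M)\otimes\Q$.
\end{lem}

\begin{proof}
Let $R_\cF=\Z[x_{F_1},\dots,x_{F_k}]=\Z[h_{F_1},\dots,h_{F_k}]$ be the
quotient of $R(M)$ by the other variables. Sending $\ell_F$ to $1-h_F$
identifies the group ring of $\Z^\cF$ with the localization of $R_\cF$ at
the elements $1-t_e$, naturally in $\cF$. The diagram $\cF\mapsto R_\cF$ is
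a sum of skyscraper sheaves, one for each monomial. So its limit is $R(M)$
and its higher limits vanish. Hence the homology of $\cR(M)$ is
concentrated in degree $0$, where it is $R(M)[(1-t_e)^{-1}]$. The homology
of $\Z^E$ with these coefficients is computed by the Koszul complex on the
$t_e$, and inverting the $1-t_e$ does not change Koszul homology.
\end{proof}

The same proof applies to any open set $\cU$, with $R(M)$ replaced by its
quotient by the monomials not supported on a flag in $\cU$.

\begin{subrem}\label{rem:toric}
In degree $0$, the substitution $\ell_F\mapsto1-h_F$ is the exceptional
isomorphism of \cite{LLPP}; the $h_F$ are the generators of \cite{BES}. By
\cite{Franz}, the groups $H_n^p(M)$ with $2p+n=i$ add up to the $i$th
integral cohomology group of the complex toric variety of the Bergman fan.
\end{subrem}

\begin{lem}\label{lem:ops}
Each of the following induces a map of Koszul complexes which is realized,
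on homology, by a map of spectra.
\begin{enumerate}
\item[(a)] Multiplication by an element of $R(M)$, realized by
$K(M)\to K(M)$.
\item[(b)] The ring map $R(M|F)\to R(M)$, $h_H\mapsto h_H$, for a nonempty
flat $F$, realized by $K(M|F)\to K(M)$.
\item[(c)] Multiplication by $x_G$, regarded as a map
$R(M|G)\otimes R(M/G)\to R(M)$, for a nonempty proper flat $G$, realized
by $K(M|G)\wedge K(M/G)\to K(M)$.
\end{enumerate}
\end{lem}

In (c), we identify $R(M|G)\otimes R(M/G)$ with the quotient of $R(M)$ by
the annihilator of $x_G$, matching the elements $h_H$ for $H\le G$ and for
$H>G$.

\begin{proof}
Since the spectra $\cR$ have homology only in degree $0$, it suffices to
give equivariant maps between them with the stated effect on $H_0$. For
(a), use translation by $\ell_F$; the $h_F$ generate $R(M)$. For (b), use
the maps $\Z^{\cF\cap F}\to\Z^\cF$ sending $\ell_H$ to $\ell_H$.

For (c), let $\cU$ consist of the flags $\cF$ for which $\cF\cup\{G\}$ is a
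flag, and let $\cU'$ consist of the flags not containing $G$. The homotopy
limit $\cR(\cU)$ may be computed over the flags containing $G$, so it is
$\cR(M|G)\wedge\cR(M/G)$. For $\cF\in\cU$, let $\ell'\in\Z^\cF$ be the
smallest member of $\cF$ strictly containing $G$. Translation by $\ell'$
and translation by $\ell_G$ agree over $\cU\cap\cU'$. Their difference,
which is $x_G$ on $H_0$, therefore lifts to the fiber of
$\cR(\cU)\to\cR(\cU\cap\cU')$. This is also the fiber of
$\cR(M)\to\cR(\cU')$.
\end{proof}

We will also need the coniveau filtration of \cite{CW}. Let $K^{\ge p}(M)$
be the fiber of restriction to the flags of codimension $<p$. By
localization, $K^{\ge p}/K^{\ge p+1}$ is the wedge of the
$S^\infty(BU_\cF)_+$ over the flags of codimension $p$. As $BU_\cF$ is a
torus, this is a wedge of spheres. Each $u\in U_\cF$ defines a class
$\{u\}\in\pi_1^s(BU_\cF)$, additive in $u$, and $\{u\}^2=\eta\{u\}$ by the
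Hopf construction.

A flag $\cG$ of codimension $r-2$ has exactly one step $L<L'$ of rank two,
which we call its \emph{gap}. Its complete refinements are obtained by
inserting a flat $F$ with $L<F<L'$. Define $v_F:U_\cG\to\Z$ by
$v_F(u)=\sum_{e\in F}u_e$. Then $U_{\cG\cup F}=\ker v_F$, and
$\sum_Fv_F=0$. The boundary map from the layer of $\cG$ is
$\partial=\sum_F\partial_F$, where $\partial_F$ is the boundary map for a
discrete valuation monoid \cite{CW}. It is linear over
$\pi^s_*(BU_{\cG\cup F})_+$, it vanishes on this ring, and (up to a
universal sign) $\partial_F\{u\}=v_F(u)$. On the homology
$\Lambda^*U_\cG$, it is contraction with $v_F$.

\begin{lem}\label{lem:top}
Every class in $H_n(M)$ of codimension at least $p$ comes from
$H_n(K^{\ge p}(M))$. The group $H_n^{\mathrm{top}}(M)=H_n^{r-1}(M)$ is the
cokernel of
\[
\partial:\bigoplus_{\operatorname{codim}\cG=r-2}\Lambda^{n+1}U_\cG\lra
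\bigoplus_{\cF\ \mathrm{complete}}\Lambda^nU_\cF.
\]
\end{lem}

\begin{proof}
The layer of a flag $\cF$ of codimension $p$ corresponds to the module
$x_{F_1}\cdots x_{F_p}R_\cF$. Its Koszul homology is $\Lambda^*U_\cF$,
placed in codimension $p$. Both assertions now follow from the long exact
sequences, whose boundary maps raise codimension by one.
\end{proof}

\begin{subrem}[Moving]\label{rem:move}
Call a ratio $a/b\in U_\cG$ \emph{constant} if $a$ and $b$ lie in a block
other than the gap, or are parallel in $M[L,L']$. Let $\omega$ be a product
of constant ratios (and possibly $\eta$), and let $c,c'$ be non-parallel
elements of the gap. Then $\partial(\{c/c'\}\omega)$ is the difference of
the copies of $\omega$ at two refinements of $\cG$. Thus, modulo the image
of $\partial$, we may move $\omega$ between any two refinements of $\cG$.
Recall also that any two complete flags containing a given flag are joined
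by a sequence of such flags, each differing from the next in one flat.

For example, $H_0^{r-1}(M)\cong\Z$, generated by the class $[\pt]$ of any
complete flag.
\end{subrem}

\section{Primitive complexes}\label{sec:prim}

Let $N$ be a matroid of rank $r\ge1$. Let $J_N$ be the ideal of
$\Z[s_e]$ generated by the monomials $s_B=\prod_{e\in B}s_e$, where $B$ is a
basis of $N$. On $\Z[s_e]\otimes\Lambda[u_e]$ there are two anticommuting
derivations, given by $d_0u_e=s_e$ and $\delta u_e=1$.

\begin{defn}\label{def:Z}
Let $L_i(N)$ be the kernel of $d_0$ on $(J_N)_r\otimes\Lambda^i$. For $i>0$,
let $Z_i(N)$ be the kernel of $\delta$ on $L_i(N)$, and let $Z_0(N)$ consist
of the sums $\sum c_Bs_B$ with $\sum c_B=0$.
\end{defn}

Set $t_e=s_e+h$ in $\Z[s_e,h]=\Z[t_e,h]$. The Koszul differential is then
$d_0+h\delta$, so each $z\in Z_i(N)$ is a cycle $z(h)$ in $C(\Z[t_e,h])$. It
lies in the ideal $\m$ generated by the $t_e$ and $u_e$, which is an
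acyclic complex. Let $B(N)=\Z[s_e,h]/(J_N)$.

\begin{lem}\label{lem:coarse}
$H_0C(B(N))=\Z[h]/(h^r)$, and there are isomorphisms
$Z_i(N)\cong H_{i+1}C(B(N))$, sending $z$ to the class of any $y$ with
$dy=z(h)$ in $C(\Z[t_e,h])$.
\end{lem}

\begin{proof}
Over every field, $J_N$ has a linear resolution, because it has linear
quotients \cite[\S1]{HT}. By universal coefficients, the $d_0$-homology of
$J_N\otimes\Lambda$ is $L_*(N)$. Filtering by powers of $h$, we see that
$(L_*(N)[h],h\delta)$ is quasi-isomorphic to $C(J_N[h])$.

The homology of $C(B(N))$ is killed by the $t_e$ and by $s_B$, hence by
$h^r$. So after inverting $h$, the homology of $C(J_N[h])$ is
$\Z[h^{\pm1}]$, in degree $0$. This says that $(L_*(N),\delta)$ is a
resolution of $\Z$, with augmentation $s_B\mapsto1$. Therefore
$H_iC(J_N[h])=Z_i(N)$ for $i>0$, while the map from $H_0C(J_N[h])$ to
$H_0C(\Z[t_e,h])=\Z[h]$ has kernel $Z_0(N)$ and image $h^r\Z[h]$. Now use
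the long exact sequence.
\end{proof}

If $F$ is a nonempty proper flat, a basis of $N|F$ and a basis of $N/F$
together form a basis of $N$. So multiplication defines an associative
product $Z_*(N|F)\otimes Z_*(N/F)\to Z_*(N)$.

\begin{defn}\label{def:P}
The \emph{primitive complex} $P(N)$ is the bar complex of this product:
\[
P(N)=\bigoplus_{\cF}Z_*(N[F_0,F_1])[1]\otimes\dots\otimes Z_*(N[F_{k-1},F_k])[1],
\]
where $\cF$ runs over the flags of $N$. The differential multiplies adjacent
entries of a bar $[z_1|\cdots|z_k]$, with the usual signs. We give such a
bar codimension $r-k$. For the empty matroid, $P=\Z$.
\end{defn}

Thus $P(N)$ is a complex of free abelian groups of finite rank. If $N$ is
nonempty then $P(N)$ lives in degrees $n\ge1$, and in degree $n$ it lives
in codimensions at least $r-n$. It is zero if $N$ is a nonempty Boolean
matroid.

\section{Decomposition Theorem}\label{sec:decomp}

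We abbreviate $P(M[G,F])$ to $P[G,F]$.

\begin{defn}
A \emph{pattern} in $M$ consists of flats
\[
\emptyset=G_0\le F_0<G_1\le F_1<\dots<G_m\le F_m\le E\qquad(m\ge0)
\]
and integers $a_1,\dots,a_m$ with $1\le a_i<\rk G_i-\rk F_{i-1}$. We set
\[
\Pi(M)=\bigoplus_{\text{patterns}}P[G_0,F_0]\otimes\dots\otimes P[G_m,F_m],
\]
where the codimension of each summand is raised by $\sum a_i$.
\end{defn}

The patterns with $G_i=F_i$ for all $i$ index the Feichtner--Yuzvinsky
monomials $x_{G_1}^{a_1}\cdots x_{G_m}^{a_m}$. The theorem says that all of
the higher homology is obtained by inserting primitive classes of minors
into these monomials.

\begin{thm}[Decomposition]\label{thm:decomp}
There is a quasi-isomorphism $\Phi:\Pi(M)\to C(M)$, preserving degree and
codimension, of the form
\[
\Phi(p_0\otimes\dots\otimes p_m)=
\Theta(p_0)\,x_{G_1}^{a_1}\,\Theta(p_1)\cdots x_{G_m}^{a_m}\,\Theta(p_m).
\]
Hence $H_*(K(M))\cong H_*(\Pi(M))$ and
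$K_*(M)\otimes\Q\cong H_*(\Pi(M))\otimes\Q$.
\end{thm}

We will construct $\Theta$ and prove the theorem for a family of rings
interpolating between $B(M)$ and $R(M)$; they belong to the fans
$\Sigma_{M,\cP}$ of \cite{AHK}. Let $\cP$ be an upward closed set of
nonempty flats, containing $E$. Let $R_\cP$ be the polynomial ring on the
$s_e$ ($e\in E$) and the $x_F$ ($F\in\cP$), modulo the monomials
\[
x_Fx_G\ \ (F,G\text{ incomparable}),\qquad s_ex_F\ \ (e\notin F),\qquad
\prod\nolimits_{e\in I}s_e\ \ (\cl(I)\in\cP).
\]
Put $h_F=\sum_{G\supseteq F}x_G$ for $F\in\cP$, and
$t_e=s_e+\sum_{G\ni e}x_G$. Then $R_{\{E\}}=B(M)$, and $R_\cP=R(M)$ when
$\cP$ contains all nonempty flats.

\begin{lem}\label{lem:rel}
Let $G<F$ with $F\in\cP$, let $B$ be a basis of $M[G,F]$, and set
$b=\prod_{e\in B}(t_e-h_F)\in R_\cP$. If $G=\emptyset$ then $b=0$. If
$G\in\cP$ then $x_Gb=0$ and $(h_G-h_F)b=0$.
\end{lem}

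\begin{proof}
For $e\in B$, the element $t_e-h_F$ is $s_e$ plus the sum of the $x_H$ with
$e\in H$ and $H\not\supseteq F$. So if a nonzero monomial in the expansion
of $b$ involves flats, the largest of them contains $B$ but not $F$. If
$G=\emptyset$ this is impossible, and $s_B=0$ as well. If $G\in\cP$, it
suffices to show that $x_Hb=0$ whenever $H\supseteq G$ and
$H\not\supseteq F$. The largest flat in a nonzero monomial of $x_Hb$ would
contain $G$ and $B$ but not $F$, which is again impossible.
\end{proof}

Deconcatenation of bars gives chain maps
\[
P[G,F]\to\bigoplus\nolimits_{G\le H\le F}P[G,H]\otimes P[H,F].
\]
Hence, for a dg-algebra $C$, the families $f$ of graded maps
$f[G,F]:P[G,F]\to C$ form a dg-algebra under convolution $*$, with
differential $df=d\circ f-(-1)^{|f|}f\circ d$. Its unit $1$ is supported on
the complexes $P[G,G]=\Z$.

First take $C=C(\Z[t_e,h])$. Let $\tau$ send a bar $[z]$ of length one to
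$z(h)$, and all other bars to zero. It has degree $-1$, and the signs in
the bar complex are such that $d\tau+\tau*\tau=0$. We claim that there is a
weight preserving $y$ of degree $0$, with $y[G,G]=0$, such that
\begin{equation}\label{eq:y}
dy=(1+y)*\tau,
\end{equation}
and such that $y[G,F]$ takes values in the ideal $\m$ formed using the
elements of $F\setminus G$. Indeed, the $[G,F]$ component of the right side
involves $y$ only on smaller intervals. By induction it is a cycle in
$\Hom(P[G,F],\m)$, and this complex is acyclic. We fix such a $y$, and use
it for the minors of $M$ as well.

Now take $C=C(R_\cP)$, and consider only the intervals and bars whose
nonempty flats lie in $\cP$. Define $\bar\tau[G,F]$ and $\bar y[G,F]$ by
substituting $h_F$ for $h$ in $\tau[G,F]$ and $y[G,F]$. By Lemma
\ref{lem:rel},
\begin{equation}\label{eq:tau}
\bar\tau[\emptyset,F]=0,\qquad x_G\,\bar\tau[G,F]=0,\qquad
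(h_G-h_F)\,\bar\tau[G,F]=0
\end{equation}
for $G\in\cP$. The last of these lets us replace $h_F$ by $h_H$ in the
first factor of $y[G,H]*\tau[H,F]$, so \eqref{eq:y} gives
$d\bar y=(1+\bar y)*\bar\tau$. Since $\bar y$ is nilpotent, we may define
\[
\Theta=(1+\bar y)^{-1},\qquad\text{and then}\qquad d\Theta=-\bar\tau*\Theta.
\]
By \eqref{eq:tau}, $\Theta[\emptyset,F]$ and $x_G\Theta[G,F]$ are chain
maps. Let $\Pi_\cP\subset\Pi(M)$ be spanned by the terms in which all
nonempty flats, in the pattern and in the bars, lie in $\cP$. The formula
in Theorem \ref{thm:decomp} now defines a chain map
$\Phi_\cP:\Pi_\cP\to C(R_\cP)$.

\begin{proof}[Proof of Theorem \ref{thm:decomp}]
We show that every $\Phi_\cP$ is a quasi-isomorphism, by induction on the
rank and then on the size of $\cP$. If $\cP=\{E\}$, then $\Pi_\cP$ is spanned
by $1,h,\dots,h^{r-1}$ and the bars $[z]$. We have $\Theta[z]=-y[z]$ and
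$d(y[z])=z(h)$, so Lemma \ref{lem:coarse} applies.

Suppose that $\cP_+=\cP_-\amalg\{D\}$, with both sets upward closed. We
write $R_\pm$, $\Pi_\pm$ and $\Phi_\pm$ for the associated objects. There is
a ring map $R_-\to R_+$ which sends $s_e$ to $s_e+x_D$ for $e\in D$ and
fixes the other variables. It preserves the $t_e$ and the $h_F$, so it is
compatible with $\Phi_\pm$. We must show that
\begin{equation}\label{eq:cones}
\cone(\Pi_-\to\Pi_+)\lra\cone(C(R_-)\to C(R_+))
\end{equation}
is a quasi-isomorphism.

Let $R'_\pm$ be the quotient of $R_\pm$ by the $s_e$ with $e\notin D$ and
the $x_F$ with $F\not\supseteq D$. The kernels of the two quotient maps have
the same monomial basis, since $x_D$ kills these variables and no monomial
in either kernel has $s$-variables spanning exactly $D$. Thus
$R_-\to R_+$ is an isomorphism on the kernels. Moreover,
\[
R'_-=\Z[t_e:e\in D]\otimes R(M/D),\qquad R'_+=B(M|D)\otimes R(M/D).
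\]
Here $h=h_D$, and $x_D=h-\beta$ with $\beta=\sum_{F>D}x_F\in R(M/D)$. Let
$\iota$ be the map $C(R'_-)\to C(R'_+)$. By Lemma \ref{lem:coarse}, the
target of \eqref{eq:cones} is quasi-isomorphic to
\[
\cone(\iota)\simeq\widetilde H\otimes C(M/D),\qquad
\widetilde H=\langle h,\dots,h^{\rk D-1}\rangle\oplus Z_*(M|D)[1].
\]

On the other hand, $\Pi_+/\Pi_-$ is spanned by the terms whose smallest
nonempty flat is $D$. Such a term begins either with $x_D^a$, where
$1\le a<\rk D$, or with a bar entry $z\in Z_*(M|D)$. It continues with an
arbitrary term $w$ of $\Pi(M/D)$. Hence
$\Pi_+/\Pi_-\cong\widetilde H\otimes\Pi(M/D)$.

To compare the two, we use the recursion
\[
\Theta[\emptyset,F_0]=-\sum\nolimits_{F\in\cP_+}\bar y[\emptyset,F]*\Theta[F,F_0]
\qquad(F_0\ne\emptyset).
\]
Define $\kappa:\Pi_+\to C(R'_-)$ by the formula for $\Phi_+$, omitting the
summand $F=D$ of this recursion, and setting $\kappa=0$ on the terms which
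begin with $x_D^a$. Then $\kappa$ extends $\Phi_-$, and we claim that it is
a chain map. In $C(R'_-)$ we have $\bar\tau[D,F]=0$, by \eqref{eq:tau} for
$M/D$. So for $F\in\cP_-$, equations \eqref{eq:y} and \eqref{eq:tau} give
\[
d\bar y[\emptyset,F]=\sum\nolimits_{H\in\cP_-}\bar y[\emptyset,H]*\bar\tau[H,F].
\]
Together with $d\Theta=-\bar\tau*\Theta$, this shows that
$\sum_{F\in\cP_-}\bar y[\emptyset,F]*\Theta[F,F_0]$ is a chain map, proving
the claim.

The difference $\Psi=\Phi_+-\iota\kappa$ is therefore a chain map from
$\Pi_+/\Pi_-$ to $C(R'_+)$. Using $\kappa$ as a homotopy, we may identify
\eqref{eq:cones} with the composition of $\Psi$ and
$C(R'_+)\to\cone(\iota)$. Explicitly,
\[
\Psi(x_D^a\otimes w)=(h-\beta)^a\,\Phi(w),\qquad
\Psi([z]\otimes w)=-y[z]\,\Phi(w).
\]
With respect to the powers of $h$, the resulting map from
$\widetilde H\otimes\Pi(M/D)$ to $\widetilde H\otimes C(M/D)$ is triangular,
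with diagonal entries $\pm\Phi$. It is a quasi-isomorphism by induction on
the rank.
\end{proof}

\begin{cor}\label{cor:prim}
For $n\ge1$, $H_n^{\mathrm{top}}(M)$ is the part of $H_n(P(M))$ of
codimension $r-1$, that is, the quotient of $Z_{n-1}(M)$ by all products.
In particular, $H_1^{\mathrm{top}}(M)=H_1(P(M))$.
\end{cor}

\begin{proof}
Each nontrivial step in a pattern contributes less than its rank to the
codimension. So in positive degree, only the summand $P(M)$ of $\Pi(M)$
reaches codimension $r-1$.
\end{proof}

\begin{cor}\label{cor:realize}
For each pattern there is a map of spectra
\[
f:\bigwedge\nolimits_{G_i<F_i}K(M[G_i,F_i])\lra K(M)
\]
such that, on homology, $f$ composed with $\bigotimes\Theta$ is the
corresponding component of $\Phi$.
\end{cor}

\begin{proof}
The element $\Theta(p_i)$ is given by the same formula in $M$ as in the
minor $M[G_i,F_i]$. So we may compose the maps of Lemma \ref{lem:ops}, using
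(b) to pass from $F_{i-1}$ to $G_i$ and from $F_m$ to $E$, (c) for one factor
of each $x_{G_i}$ with $G_i\ne E$, and (a) for the remaining factors.
\end{proof}

\begin{ex}\label{ex:uniform}
If $M$ is uniform, then $M[G,F]$ is Boolean unless $F=E$, and
$P(M/G)=Z_*(M/G)[1]$. This has zero differential and lies in top
codimension, so by Lemma \ref{lem:top} its classes come from a wedge of
spheres. By Corollary \ref{cor:realize}, $H_*(K(M))$ has a basis of
spherical classes. Thus $K(M)$ is a wedge of spheres, indexed by a basis of
$\Pi(M)$.
\end{ex}

\section{The Tutte group and $K_1$}\label{sec:K1}

We recall the hyperplane presentation of the Tutte group from
\cite[\S1]{DW}.

\begin{defn}\label{def:Tutte}
The \emph{Tutte group} $T_N$ is the abelian group generated by $\eps$ and by
symbols $[H;a,b]$, where $H$ is a hyperplane of $N$ and $a,b\notin H$. The
relations are $\eps^2=1$, $[H;a,b][H;b,c]=[H;a,c]$, and
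\begin{equation}\label{eq:triangle}
[H_0;a_1,a_2]\,[H_1;a_2,a_0]\,[H_2;a_0,a_1]=\eps
\end{equation}
whenever $H_0,H_1,H_2$ are distinct hyperplanes containing a flat $L$ of
corank two, and $a_i\in H_i\setminus L$.
\end{defn}

A representation of $N$ over a field $k$ gives a homomorphism
$T_N\to k^\times$. It sends $\eps$ to $-1$, and $[H;a,b]$ to
$\lambda(a)/\lambda(b)$, where $\lambda$ is a linear equation for $H$.

\begin{lem}\label{lem:Tutte}
If $N$ has rank $r$, then $T_N$ is isomorphic to the cokernel $T'$ of
\[
\partial:\bigoplus_{\operatorname{codim}\cG=r-2}\pi_2^s(BU_\cG)_+\lra
\bigoplus_{\cF\ \mathrm{complete}}\pi_1^s(BU_\cF)_+.
\]
Under this isomorphism, $\eps$ corresponds to $\eta$ at any complete flag.
\end{lem}

\begin{proof}
We have $\pi_1^s(BU_\cF)_+=U_\cF\oplus\Z/2\cdot\eta$. Fix $\cG$, with gap
$L<L'$. Let $a_0,a_1,\dots$ represent the parallel classes of the gap, and
write $\cF_i$ for the refinement through $\cl(L\cup a_i)$. The group
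$U_\cG$ is generated by the constant ratios and the $a_i/a_0$, and
$\pi_2^s(BU_\cG)_+$ is generated by $\eta^2$, the $\eta\{u\}$ and the
$\{u\}\{u'\}$. Hence the relations coming from $\cG$ are generated by the
moves of Remark \ref{rem:move}, for $\eta$ and for constant ratios, and by
the boundaries of the $\{a_i/a_0\}\{a_j/a_0\}$ with $0,i,j$ distinct. Using
$\{u\}^2=\eta\{u\}$ at $\cF_0$, we find that
\begin{equation}\label{eq:symbol}
\partial\bigl(\{a_1/a_0\}\{a_2/a_0\}\bigr)=
\{a_1/a_2\}_{\cF_0}+\{a_2/a_0\}_{\cF_1}+\{a_0/a_1\}_{\cF_2}+\eta.
\end{equation}

Define $T_N\to T'$ by sending $\eps$ to $\eta$, and $[H;a,b]$ to $\{a/b\}$ at
any complete flag containing $H$. This is well defined by Remark
\ref{rem:move} and \eqref{eq:symbol}. It is onto: a ratio in the $j$th block
of a complete flag, with $j<r$, is constant for the gap $F_{j-1}<F_{j+1}$,
so it can be moved to the next block.

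We now construct a left inverse. Let $a$ and $b$ be parallel in $N/G$ for
some flat $G$. We claim that $[H;a,b]$ is the same for all hyperplanes
$H\supseteq G$ not containing $a$. These hyperplanes are the flats
$\cl(G\cup I)$, where $I$ is a basis of $N/\cl(G\cup a)$. By basis exchange,
it suffices to compare two of them, $H_0$ and $H_1$, which meet in a flat
$L$ of corank two. Let $H_2=\cl(L\cup a)$. Dividing the relation
\eqref{eq:triangle} with $a_2=a$ by the same relation with $a_2=b$, we get
$[H_0;a,b]=[H_1;a,b]$.

Send a ratio $a/b$ in the $j$th block of $\cF$ to this common value for
$G=F_{j-1}$, and send $\eta$ to $\eps$. This is a homomorphism on each
$\pi_1^s(BU_\cF)_+$. It respects moves, since the common value does not
change when $G$ is enlarged to a flat not containing $a$. It kills
\eqref{eq:symbol}, by \eqref{eq:triangle} for the hyperplanes
$\cl(L\cup a_i\cup I)$, where $I$ is a basis of $N/L'$. This is the required
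left inverse.
\end{proof}

Thus $T_N$ is a subgroup of $\pi_1K^{\ge r-2}(N)$, and we have a map
$\theta:T_N\to K_1(N)$ with $\theta(\eps)=\eta[\pt]$. By Lemma \ref{lem:top}
and Corollary \ref{cor:prim}, $\theta$ induces an isomorphism
\begin{equation}\label{eq:H1}
T_N/\eps\cong H_1^{\mathrm{top}}(N)=H_1(P(N)).
\end{equation}
If $N=M[G,F]$, extending flags of $N$ to flags of $M$ gives a homomorphism
$T_N\to T_M$ preserving $\eps$.

Let $\mathcal I$ be the set of patterns in which $G_i<F_i$ for exactly one
$i$. For $\alpha\in\mathcal I$, write $N_\alpha$ for the minor $M[G_i,F_i]$,
$f_\alpha:K(N_\alpha)\to K(M)$ for the map of Corollary \ref{cor:realize},
and $c_\alpha\in K_0(M)$ for $f_\alpha[\pt]$. The interval $[G,F]$ occurs
\[
m(G,F)=d(G)\cdot\rk K_0(M/F)
\]
times, where $d(G)$ is the number of Feichtner--Yuzvinsky monomials with
largest flat $G$. Here $d(\emptyset)=1$, and the second factor is $1$ if
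$F=E$.

\begin{thm}\label{thm:K1}
For every matroid $M$, multiplication by $\eta$ and the maps
$f_\alpha\theta$ induce an isomorphism
\[
\Bigl(K_0(M)/2\ \oplus\bigoplus_{\alpha\in\mathcal I}T_{N_\alpha}\Bigr)
\Big/(\eps_\alpha\sim c_\alpha)\ \map{\cong}\ K_1(M),
\]
where $\eps_\alpha$ is the element $\eps$ of $T_{N_\alpha}$. The map
$\theta:T_M\to K_1(M)$ is a split injection.
\end{thm}

\begin{proof}
Let $Y_0\subset K_0(M)/2$ be spanned by those $c_\alpha$ for which
$\eps_\alpha=1$. The left side is an extension of
$\bigoplus T_{N_\alpha}/\eps$ by $(K_0(M)/2)/Y_0$. We compare it with
Whitehead's exact sequence, which is natural for connective spectra:
\[
H_2(M)\map{\sigma}K_0(M)/2\map{\eta}K_1(M)\lra H_1(M)\lra0.
\]
By Theorem \ref{thm:decomp} and \eqref{eq:H1},
$H_1(M)\cong\bigoplus T_{N_\alpha}/\eps$. So it suffices to show that the
image of $\sigma$ is $Y_0$. It contains $Y_0$, because
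$\eta c_\alpha=f_\alpha\theta(\eps_\alpha)$.

By Theorem \ref{thm:decomp} and Corollary \ref{cor:realize}, $H_2(M)$ is
generated by classes of two kinds. The first are images of products
$\xi\otimes\xi'$ of two classes of degree one. These are spherical, so
$\sigma$ kills them. The second are the $f_\alpha(\xi)$, where $\xi$ comes
from $H_2(P(N))$ and $N=N_\alpha$. Let $\rho$ be the rank of $N$. Then $\xi$
has codimension at least $\rho-2$, so by Lemma \ref{lem:top} it lifts to a
homology class $\tilde\xi$ of $Y=K^{\ge\rho-2}(N)$.

The quotient $Y/K^{\ge\rho-1}(N)$ is a wedge of spheres, on which $\sigma$
vanishes. Its $\pi_0$ is free, and $\pi_0Y$ is an extension of that group by
$\Z[\pt]$. Therefore $\sigma(\tilde\xi)$ is either $0$ or $[\pt]$. In the
second case $\eta[\pt]=0$ in $\pi_1Y$, and so $\eps_\alpha=1$, because
$T_N\subset\pi_1Y$. In both cases $\sigma(f_\alpha\xi)\in Y_0$, as required.

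For the last assertion, let $\chi:K_0(M)\to H_0^{r-1}(M)=\Z$ be the
projection. Send $c\in K_0(M)/2$ to $\eps^{\chi(c)}$, and map
$T_{N_\alpha}$ to $T_M$ by the $\chi(c_\alpha)$th power of the natural map.
This defines a retraction $K_1(M)\to T_M$.
\end{proof}

\begin{cor}\label{cor:eta}
The following are equivalent:
\begin{enumerate}
\item[(i)] $\eta:K_0(M)/2\to K_1(M)$ is injective;
\item[(ii)] $\eta[\pt]\ne0$;
\item[(iii)] $\eps\ne1$ in $T_M$.
\end{enumerate}
They hold if $M$ is representable in some characteristic other than $2$. If
$M$ is binary, they hold if and only if $M$ is regular.
\end{cor}

\begin{proof}
Clearly (i) implies (ii), and (ii) implies (iii). If (iii) holds then
$\eps\ne1$ in the Tutte group of every $N_\alpha$, so $Y_0=0$ and (i) holds.
A representation sends $\eps$ to $-1$. Finally, the foundation of a binary
matroid which is not regular is $\F_2$, so that $\eps=1$; see
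\cite[\S7]{BL}.
\end{proof}

\begin{ex}\label{ex:plane}
Let $M$ be the projective plane over $\F_q$, which has $n=q^2+q+1$ points.
Then $K_0(M)\cong\Z^{n+3}$, and $T_M\cong\F_q^\times\times\Z^{n-1}$ with
$\eps=-1$; see \cite{DW,DW2}. Each line $F$ contributes the Tutte groups of
$M|F=U_{2,q+1}$ and $M/F=U_{1,q^2}$. These are products of
$\langle\eps\rangle\cong\Z/2$ with free groups of ranks $\binom{q+1}2-1$ and
$q^2-1$. Hence
\[
K_1(M)\cong\F_q^\times\oplus(\Z/2)^{n+2}\oplus\Z^{b},\qquad
b=n\Bigl(\tbinom{q+1}2+q^2-1\Bigr)-1.
\]
For $q>3$, the homology of $K(M)$ has the torsion summand
$\F_q^\times/\pm1$; by Remark \ref{rem:toric}, so does $H^5$ of the toric
variety. For the Fano plane, $\eta[\pt]=0$. So $K(M)$ need not be a wedge
of spheres, in contrast to the proper case.
\end{ex}

\section{Milnor $K$-theory}\label{sec:Milnor}

Let $k$ be any field, and $V$ a $k$--vector space of countably infinite
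dimension. Each nonempty finite subset $E$ of $V\setminus0$ defines a
matroid $M_E$. If $E\subset E'$, every complete flag of $M_E$ extends to one
of $M_{E'}$. By Lemma \ref{lem:top} and Remark \ref{rem:move}, this gives a
well defined map
$H_n^{\mathrm{top}}(M_E)\to H_n^{\mathrm{top}}(M_{E'})$.

Let $A$ be the group of elements of degree zero in the free abelian group
on $V\setminus0$. Let $\bar K_*(k)$ be the quotient of the Milnor ring
$K_*^M(k)$ by the ideal generated by $\{-1\}$. Equivalently, it is the
quotient of $\Lambda^*(k^\times/\pm1)$ by the elements $c\wedge(1-c)$.

\begin{thm}\label{thm:Milnor}
For every field $k$ and every $n\ge0$,
\[
\colim_EH_n^{\mathrm{top}}(M_E)\cong\bigoplus_{i+j=n}\bar K_i(k)\otimes\Lambda^jA.
\]
\end{thm}

This resembles the theorem of Nesterenko--Suslin and Totaro on higher Chow
groups \cite{NS,Totaro}. As there, the proof uses reciprocity and general
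position, and the Steinberg relation comes from Totaro's curve.

Write $\mathfrak M_n$ for the colimit. By Lemma \ref{lem:top}, it is
generated by symbols $\omega_\cF$, where $\cF$ is a complete flag in a finite
dimensional subspace of $V$ and $\omega\in\Lambda^nU_\cF$. The relations say
that the image of $\partial$ is zero, and that $\cF$ may be extended to a
larger subspace.

Suppose that $a$ and $b$ lie in the $j$th block of $\cF$. Then
$a\equiv cb$ modulo $F_{j-1}$ for a unique $c\in k^\times$. We say that the
pair $(c,a/b)$ is \emph{attained} at $\cF$; it is an element of the group
$\Gamma=k^\times\oplus A$. Sending $a/b$ to this pair defines a homomorphism
$U_\cF\to\Gamma$, which we write as $u\mapsto\tilde u$. Call a finite family
of pairs $(c_i,a_i/b_i)$ \emph{proper} if the span $Q$ of the vectors
$q_i=a_i-c_ib_i$ contains none of the $a_i$ or $b_i$. A proper family is
attained at every complete flag through $Q$ whose span contains all of
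these vectors.

\begin{lem}\label{lem:proper}
For a proper family of $n$ pairs $\gamma_i=(c_i,a_i/b_i)$, the symbol
$(a_1/b_1\wedge\dots\wedge a_n/b_n)_\cF$ is the same for all $\cF$ at which
the family is attained. We denote it by
$\langle\gamma_1,\dots,\gamma_n\rangle$.
\end{lem}

\begin{proof}
We may work inside one subspace of $V$. If $Q$ is a member of the flag,
then all the ratios are constant for every gap above or below $Q$. So by
Remark \ref{rem:move} it suffices to move $\cF$ to a flag through $Q$.

Let $Q_0\subsetneq Q$ be a member of $\cF$, for example $0$. Let $F$ be the
smallest member of $\cF$ containing some $q_i\notin Q_0$. If $q_j\in Q_0$,
then $a_j/b_j$ is constant for every gap above $Q_0$. If $q_j\notin Q_0$,
then $a_j$ and $b_j$ lie outside $F$, because $q_j$ lies in the member of
$\cF$ below their block. Hence we may change $\cF$ freely between $Q_0$ and
$F$, without changing the symbol or the values $c_j$. We make $Q_0+kq_i$ a
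member, and repeat.
\end{proof}

\begin{lem}\label{lem:section}
There is a homomorphism $s:\Gamma^{\otimes n}\to\mathfrak M_n$ such that
\[
s(\tilde u_1\otimes\dots\otimes\tilde u_n)=(u_1\wedge\dots\wedge u_n)_\cF
\]
for all $\cF$ and all $u_i\in U_\cF$. It factors through $\Lambda^n\Gamma$.
\end{lem}

\begin{proof}
Fix a finite set $E\subset V\setminus0$, and choose vectors $z_1,\dots,z_n$
which are independent modulo the span of $E$. For $a_i\in E$ the family
$(c_i,a_i/z_i)$ is proper. We regard its symbol as a function of the
$(c_i,a_i)\in k^\times\times E$. Fix all slots but one, and suppress them
from the notation. If $w$ is a further independent vector, then the other
slots together with $(c,a/w)$, $(c',w/z)$ and $(cc',a/z)$ form a proper
family. By Lemma \ref{lem:proper},
\[
\langle(c,a/w)\rangle+\langle(c',w/z)\rangle=\langle(cc',a/z)\rangle.
\]
It follows that $\langle(cc',a/z)\rangle-\langle(c,a/z)\rangle$ depends only
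on $c'$ and not on $(c,a)$. So our function extends to a homomorphism on
$(k^\times\oplus\Z^E)^{\otimes n}$. It also follows that
$\langle(c,a/z)\rangle-\langle(c,a/w)\rangle$ is independent of $(c,a)$. So
on the tensor power of $k^\times\oplus(A\cap\Z^E)$, this homomorphism does not
depend on the $z_i$. Letting $E$ grow, we obtain $s$.

To check the displayed formula, we may assume that
$\tilde u_i=(c_i,a_i/b_i)$. Choose the $z_i$ to be independent modulo the
span of $\cF$, and extend $\cF$ by the vectors $z_i-b_i$. Move these vectors
to the bottom of the flag, one step at a time; the $a_i/b_i$ are constant
for every gap involved. At the new flag the pairs $(c_i,a_i/z_i)$ and
$(1,b_i/z_i)$ are attained, and $a_i/b_i$ is the difference of the two
ratios. Expanding the symbol gives $2^n$ symbols of proper families, and
by Lemma \ref{lem:proper} their signed sum is
$s(\tilde u_1\otimes\dots\otimes\tilde u_n)$.

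The map $s$ is antisymmetric by construction. So
$s(\gamma\otimes\gamma\otimes\cdots)$ is additive in $\gamma$, and it
suffices to show that it vanishes when $\gamma$ and the other slots have the
form $(c,a/z)$ as above. These pairs form a proper family, so the vanishing
follows from the displayed formula.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Milnor}]
The right side is the degree $n$ part of the quotient of $\Lambda^*\Gamma$ by
the ideal generated by $-1\in k^\times$ and the $c\wedge(1-c)$. We map
$(u_1\wedge\dots\wedge u_n)_\cF$ to the class of
$\tilde u_1\wedge\dots\wedge\tilde u_n$.

To see that this is well defined, let $\cG$ have gap $L<L'$. The refinements
of $\cG$ are the $k$--points of a projective line, with function field
$k(t)$. An element $u\in U_\cG$ defines $f_u\in k(t)^\times$: its component
in the gap is a ratio of products of linear forms, and the other blocks
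contribute their values in $k^\times$. The order of $f_u$ at the point $F$ is
$v_F(u)$, and $f_u$ has no other zeros or poles. If $v_F(u)=0$ then
$\tilde u=(f_u(F),u)$. Hence our map carries $\partial_F$ to the usual
residue at $F$, extended $\Lambda^*A$--linearly. The sum of these residues
is zero in $\bar K_*(k)\otimes\Lambda^*A$, by Weil reciprocity
\cite[III.7]{WK}.

By Lemma \ref{lem:section}, $s$ is onto, and its composition with our map is
the canonical projection. It remains to show that $s$ kills
$(-1)\wedge\omega$ and $c\wedge(1-c)\wedge\omega$. We may assume that
$\omega$ is the product of a proper family, attained at a complete flag in a
subspace $W$. Choose $x$ and $y$ independent modulo $W$, and extend the flag
by the gap $W<W+kx+ky$. By Lemma \ref{lem:section}, $s$ kills
$\tilde\zeta\wedge\omega$ for any boundary $\zeta$ from this gap.

First let $\zeta$ be the boundary of $(a_1/a_0)\wedge(a_2/a_0)$, where the
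$a_i$ are $x$, $y$ and $x+y$. As in \eqref{eq:symbol}, it is the sum of the
ratios $a_1/a_2$, $a_2/a_0$ and $a_0/a_1$ at three points. These add up to
zero in $A$, and the product of their values is $-1$. So $\tilde\zeta=-1$,
and $s$ factors through $\Lambda^n(\Gamma/\pm1)$.

Next let $c\ne0,1$, and let $\zeta$ be the boundary of
\[
x/y\ \wedge\ (y-x)/y\ \wedge\ (x-cy)/x.
\]
The associated functions are $t$, $1-t$ and $1-c/t$, where $t=x/y$. The terms
of $\tilde\zeta$ which involve $A$ vanish, by reciprocity with values in
$\Z$ and in $k^\times/\pm1$. In the remaining term, the residues at $t=0$,
$1$ and $\infty$ vanish, because one of the functions takes the value $1$.
The residue at $t=c$ is $c\wedge(1-c)$. Hence $s$ kills
$c\wedge(1-c)\wedge\omega$, as required.
\end{proof}

\end{document}
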